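\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Kc{{\mathcal K}}
\def\Lc{{\mathcal L}}
\def\Mc{{\mathcal M}}
\def\Mrev{{\mathcal M}_{\rm rev}}
\def\Mball{{\mathcal M}_{\rm ball}}

\begin{document}

\title[Symmetry breaking in Santal\'o's problem]{A Minkowski-type inequality for
bodies of revolution in hyperbolic space with an application to symmetry
breaking in Santal\'o's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santal\'o's problem asks for the convex bodies of given area and least total
mean curvature in hyperbolic space. We solve it for bodies of revolution, in
every dimension $n\geq 3$ and for every area: the optimal bodies are balls,
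spherical zones and doubled discs. The proof uses two monotone quantities and an
auxiliary increasing function whose sign selects one of them. As an application
we show that the unrestricted problem breaks the symmetry. In $\mathbb H^3$,
every minimizer whose area lies between $2\pi$ and $7.66$ has a finite symmetry
group. In $\mathbb H^4$, no body of revolution of area greater than
$4\sqrt2\,\pi^2$ is a minimizer, and for large areas all such bodies miss the
infimum by a fixed percentage.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a convex body, $A$ the area of its boundary
and $M=\int_{\partial\Omega}H$ its total mean curvature, where $H$ is the sum of
the principal curvatures. Minkowski's inequality reads
\begin{equation}\label{mink}
M\geq (n-1)\,\omega_{n-1}\left(\frac{A}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\end{equation}
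with $\omega_{j}$ denoting the area of the unit sphere $\mathbb S^j$. Thus balls
minimize $M$ for a given $A$.

In hyperbolic space $\mathbb H^n$ a sharp version of \eqref{mink} is available
once $H$ is weighted by the static potential. This is the theorem of de Lima and
Gir\~ao \cite{dLG}. The unweighted question is older and behaves differently.
Santal\'o \cite{Sa} asked whether convex bodies in $\mathbb H^3$ satisfy
$M^2\geq 16\pi A+4A^2$, which is an equality for balls. This holds for
horospherically convex bodies \cite{GWW} \cite{WX}. However, Naveira and Solanes
observed that a totally geodesic disc, counted with both sides, has
\[
M^2=2\pi^3A+\frac{\pi^2}{4}A^2;
\]
see \cite{N} and \cite[Note 1.3]{GSp}. It therefore beats the ball as soon as $A$
exceeds
\begin{equation}\label{cross}
A_\times=\frac{8\pi(\pi^2-8)}{16-\pi^2}=7.66\ldots
\end{equation}
Lower bounds for $M$ have been found by Gallego and Solanes \cite{GSo}, who
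proved $M>(n-2)A$, and for $n=3$ by Ghomi and Spruck \cite{GSp} and Hong
\cite{H1}. Minimizers exist for $n=3$, and the task of describing them is known
as \emph{Santal\'o's problem}; see the recent paper \cite{H2}.

Balls and discs are bodies of revolution, so it is natural to ask whether the
minimizers always are. We show that they are not. To do this we first solve the
problem within the symmetric class.

Let us fix the terminology. A \emph{body} is a compact convex subset of
$\mathbb H^n$. The functionals $A$ and $M$ are extended from smooth bodies by
Hausdorff continuity, and we only consider bodies with $A>0$. A \emph{body of
revolution} is one invariant under all rotations that fix a given geodesic, its
axis, pointwise. We write $\Mc(A)$ for the infimum of $M$ over all bodies of area
$A$, $\Mrev(A)$ for the infimum over those of revolution, and $\Mball(A)$ for the
value on the ball. Throughout, $k=n-2$.

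For $0<\tau<1$ let $B_\tau$ be the ball whose radius $\rho$ satisfies
$\tanh\rho=\tau$. A cap of $B_\tau$ has \emph{angle} $\alpha\in(0,\pi/2]$ if
cutting it off with a hyperplane creates an edge of exterior angle $\alpha$. The
function
\begin{equation}\label{J}
J(\alpha)=\frac{\alpha-\sin\alpha}{\sin\alpha\,(1-\cos\alpha)}
\end{equation}
increases from $1/3$ to $\pi/2-1$ on $[0,\pi/2]$; see Proposition \ref{propJ}.
We define the model bodies $Z_\tau$ as follows.
\begin{itemize}
\item If $\tau^2\leq k/3$, then $Z_\tau=B_\tau$ and we set $\alpha_\tau=0$.
\item If $k/3<\tau^2<k(\pi/2-1)$, then $Z_\tau$ is the \emph{zone} left after
removing from $B_\tau$ two opposite caps of angle $\alpha_\tau$, where
$kJ(\alpha_\tau)=\tau^2$.
\item If $\tau^2\geq k(\pi/2-1)$, then $Z_\tau$ is the doubled disc of radius
$\rho$ and we set $\alpha_\tau=\pi/2$.
\end{itemize}
Zones occur only for $n=3,4$, and discs only for $n=3$. The largest ball in the
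family has area $A_3=2\pi$ if $n=3$ and $A_4=4\sqrt2\,\pi^2$ if $n=4$.

\begin{theorem}\label{main}
If $\Omega\subset\mathbb H^n$, $n\geq3$, is a body of revolution of area $A$, then
\begin{equation}\label{sharp}
M(\Omega)\geq\min\{M(Z_\tau);\ A(Z_\tau)=A\},
\end{equation}
and equality forces $\Omega$ to be congruent to some $Z_\tau$. More precisely,
there is a constant $A_*\geq A_\times$ such that the bodies of revolution
realizing $\Mrev(A)$ are:
\begin{enumerate}
\item for $n=3$, balls if $A\leq A_3$, zones if $A_3<A<A_*$, and doubled discs if
$A>A_*$;
\item for $n=4$, balls if $A\leq A_4$ and zones if $A>A_4$;
\item for $n\geq5$, balls.
\end{enumerate}
\end{theorem}

The zones in this list can always be improved by giving up the symmetry.

\begin{theorem}\label{main2}
If $n=3$ and $2\pi<A<A_*$, or if $n=4$ and $A>4\sqrt2\,\pi^2$, then
\[
\Mc(A)<\Mrev(A).
\]
\end{theorem}

The isometry group of a body in $\mathbb H^3$ is a closed subgroup of $O(3)$. If
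it is infinite, it contains the rotations about an axis. This gives the following
consequence.

\begin{corollary}\label{cor}
For $2\pi<A<A_*$, and in particular for $2\pi<A\leq7.66$, every solution of
Santal\'o's problem in $\mathbb H^3$ has a finite symmetry group.
\end{corollary}

Our last result measures what is lost by imposing the symmetry.

\begin{theorem}\label{main3}
\begin{enumerate}
\item Let $n=3$ or $4$. There are $c,C>0$ such that, for $A-A_n>0$ small,
\[
\Mball(A)-\Mrev(A)\leq C(A-A_n)^{\frac{n+3}{2}},\qquad
\Mball(A)-\Mc(A)\geq c(A-A_n)^2 .
\]
\item Let $n=4$. Then $\Mrev(A)/A\to3$ as $A\to+\infty$, whereas
\[
2.91<\liminf_{A\to+\infty}\frac{\Mc(A)}{A}\leq
\limsup_{A\to+\infty}\frac{\Mc(A)}{A}<3 .
\]
\end{enumerate}
\end{theorem}

These results settle the symmetric problem and the question of symmetry. They do
not solve Santal\'o's problem in full. We do not identify the minimizers in the
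ranges of Theorem \ref{main2}, and outside those ranges we compare balls and
discs only with other bodies of revolution.

The scheme of the proof resembles that of \cite{dLG}. There an auxiliary quantity is
monotone along the inverse mean curvature flow and so changes sign at most once.
One estimate is used before the change and another after it. Here the role
of the flow, which would immediately destroy the flat faces of our
extremals, is played by the expanding family of tubes about the axis. The change of sign
then has a geometric meaning: it occurs at the edge of the zone.

Two other ideas have Euclidean precedents. Estimating a body of revolution in
terms of its equatorial radius goes back to Bonnesen \cite{Bo}, and a Euclidean
counterpart of Proposition \ref{formula} is used in \cite{DHMT}. Zones, and balls
with more caps removed, appear in the work of Hadwiger and Bieri on the Blaschke
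diagram of $\mathbb R^3$; see \cite{Ha} and \cite{SY}.

Section \ref{revolution} collects the formulae for bodies of revolution. The
monotone quantities are introduced in Section \ref{monotone}, and the theorems
are proved in Section \ref{proofs}. Two computations are postponed to Appendices
\ref{areas} and \ref{four}.

\section{Bodies of revolution in hyperbolic space}\label{revolution}

In Fermi coordinates about the axis the hyperbolic metric is
\[
dr^2+\cosh^2r\,dz^2+\sinh^2r\,h,
\]
where $h$ is the round metric on $\mathbb S^k$. We abbreviate
\[
x=\sinh r,\qquad t=\tanh r .
\]
The boundary of a body of revolution $\Omega$ is generated by a profile curve
$(r(s),z(s))$, parametrized by arc length, which begins and ends on the axis. The
sections $\{z={\rm const}\}$ of $\Omega$ are convex and rotationally invariant,
hence balls centered on the axis. Therefore we may orient the profile so that,
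almost everywhere,
\begin{equation}\label{theta}
\dot r=\sin\theta,\qquad \dot z\cosh r=\cos\theta,\qquad |\theta|\leq\pi/2 .
\end{equation}
We do not assume that $r$ has a single local maximum. In hyperbolic space a
convex body may have a waist, as the convex hull of two coaxial discs shows.

\begin{proposition}\label{formula}
For every body of revolution and every $\lambda\in\mathbb R$,
\begin{equation}\label{MA}
M-\lambda A=\omega_k\int x^{k-1}\cosh r\,F_\lambda(t,\theta)\,ds,
\end{equation}
where
\[
F_\lambda(t,\theta)=(k+t^2)\cos\theta+k\theta\sin\theta-\lambda t .
\]
\end{proposition}

\begin{proof}
Suppose first that the boundary is smooth. The area element is $\omega_kx^kds$.
The principal curvatures are $-\dot\theta+t\cos\theta$ along the profile and
$t^{-1}\cos\theta$, with multiplicity $k$, along the orbits. Since $x$ vanishes
at both ends,
\[
-\int x^k\dot\theta\,ds=k\int x^{k-1}\cosh r\;\theta\sin\theta\,ds,
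\]
and \eqref{MA} follows from $x=t\cosh r$.

In general we approximate $\Omega$ by smooth bodies of revolution. The
right-hand side of \eqref{MA} is the integral, along the boundary of a planar
convex set, of a continuous function of the position and the unit normal. Such
integrals are continuous under Hausdorff convergence.
\end{proof}

On a flat face orthogonal to the axis we have $|\theta|=\pi/2$. On the sphere
$\partial B_\tau$ centered on the axis we have $\cos\theta=t/\tau$. It is thus
convenient to parametrize the distances $0\leq r\leq\rho$ by
\begin{equation}\label{beta}
t=\tau\sin\beta,\qquad 0\leq\beta\leq\pi/2 .
\end{equation}
The rim of a cap of angle $\alpha$ centered on the axis lies at $\beta=\alpha$.
The profile of $Z_\tau$ has $|\theta|=\theta_\tau$, where
\begin{equation}\label{thetatau}
\theta_\tau=\frac\pi2\quad\text{for }\beta<\alpha_\tau,\qquad
\theta_\tau=\frac\pi2-\beta\quad\text{for }\beta>\alpha_\tau .
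\end{equation}
Also, differentiating the area and the total mean curvature of a ball with
respect to its radius gives
\begin{equation}\label{slope}
\Mball'(A(B_\tau))=\frac k\tau+\tau .
\end{equation}
This decreases with $\tau$, so $\Mball$ is concave.

\begin{proposition}\label{propJ}
Set $y=1-\cos\alpha$. Then $J=\frac13+\frac2{15}y+O(y^2)$, the function $J$ is
strictly increasing on $[0,\pi/2]$, and
\begin{equation}\label{Jlow}
J(\alpha)>\frac{5}{15-6y},\qquad 0<\alpha\leq\pi/2 .
\end{equation}
\end{proposition}

\begin{proof}
As a function of $y$, the quotient $f=\alpha/\sin\alpha$ is analytic for $|y|<2$
and solves $y(2-y)f'+(1-y)f=1$. Hence $f=\sum_j f_jy^j$, with $f_0=1$ and
$f_j=\frac{j}{2j+1}f_{j-1}$. Now $J=(f-1)/y=\sum_{j\geq1}f_jy^{j-1}$ has positive
coefficients and $f_1=1/3$. Moreover $f_{j+1}/f_j\geq2/5$ for $j\geq1$, strictly
for $j\geq2$. Comparison with a geometric series yields \eqref{Jlow}.
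\end{proof}

\section{The monotone quantities}\label{monotone}

Let $\Omega$ be a body of revolution, let $\rho$ be the largest distance from a
point of $\Omega$ to the axis, and let $\tau=\tanh\rho$. We choose the multiplier
\begin{equation}\label{lambda}
\lambda=\lambda(\tau)=\frac{k+\bar\tau^2}{\tau},\qquad
\bar\tau^2=\min\Big\{\tau^2,\;k\Big(\frac\pi2-1\Big)\Big\}.
\end{equation}
Unless $Z_\tau$ is a disc, $\bar\tau=\tau$ and $\lambda$ is the slope
\eqref{slope}. The function $\lambda(\tau)$ is continuous and piecewise smooth,
with negative derivative. With $\beta$ as in \eqref{beta}, put
\[
b_0=\frac{k\pi}2-(k+\bar\tau^2)\sin\beta,\qquad
b_1=k\Big(\frac\pi2-\beta\Big)-\bar\tau^2\sin\beta\cos\beta .
\]
Both functions are positive for $\beta<\pi/2$, because $k+\bar\tau^2\leq k\pi/2$
and $\bar\tau^2<k$.

Our auxiliary quantity is
\begin{equation}\label{K}
\Kc=kJ(\beta)-\bar\tau^2 .
\end{equation}
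By Proposition \ref{propJ} it increases strictly with $r$. It is negative for
$\beta<\alpha_\tau$ and positive for $\beta>\alpha_\tau$. From \eqref{J} we get
\begin{equation}\label{diff}
b_0-b_1=\sin\beta\,(1-\cos\beta)\,\Kc .
\end{equation}
The two main quantities are defined, for $0\leq R\leq\rho$ and $i=0,1$, by
\[
\Lc_i(R)=\omega_k\int_{\{r\leq R\}}x^{k-1}\cosh r\,F_\lambda(t,\theta)\,ds
-2\omega_k\int_0^{\sinh R}x^{k-1}b_i\,dx .
\]
The first term is the contribution to \eqref{MA} from inside the tube of radius
$R$. We write $\mu=\min\{b_0,b_1\}$.

\begin{proposition}\label{pointwise}
For $0\leq t\leq\tau$ and $|\theta|\leq\pi/2$,
\begin{equation}\label{Fmu}
F_\lambda(t,\theta)\geq\mu\,|\sin\theta| .
\end{equation}
If $0<\beta<\pi/2$, equality holds exactly when $|\theta|=\pi/2$ and $\Kc\leq0$,
or $|\theta|=\pi/2-\beta$ and $\Kc\geq0$.
\end{proposition}

\begin{proof}
By continuity and evenness in $\theta$, we may assume $0<\beta<\pi/2$ and
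$\theta\geq0$. We have $F_\lambda\geq\bar F$, where
\[
\bar F=(k+\bar\tau^2\sin^2\beta)\cos\theta+k\theta\sin\theta
-(k+\bar\tau^2)\sin\beta,
\]
with equality if $\theta=\pi/2$ or $\bar\tau=\tau$. At $\theta=0$ we find
$\bar F=(1-\sin\beta)(k-\bar\tau^2\sin\beta)>0$. For $\theta>0$,
\[
\frac{\partial}{\partial\theta}\frac{\bar F}{\sin\theta}
=-\frac{(\cos\theta-\sin\beta)(k\cos\theta-\bar\tau^2\sin\beta)}{\sin^2\theta}.
\]
So $\bar F/\sin\theta$ decreases strictly up to $\theta=\pi/2-\beta$, then
increases strictly, and finally decreases strictly up to $\theta=\pi/2$. Its
values at these two local minima are $b_1$ and $b_0$, respectively. This proves
\eqref{Fmu}. The equality cases follow from \eqref{diff}, once we note that
$\Kc\geq0$ at some $\beta<\pi/2$ implies $\bar\tau=\tau$.
\end{proof}

\begin{proposition}\label{mono}
The quantity $\Lc_0$ is nondecreasing on the interval where $\Kc\leq0$, and
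$\Lc_1$ is nondecreasing on the interval where $\Kc\geq0$. Consequently,
\begin{equation}\label{linear}
M(\Omega)-\lambda A(\Omega)\geq\Phi(\tau):=M(Z_\tau)-\lambda A(Z_\tau).
\end{equation}
If equality holds and $A(\Omega)=A(Z_\tau)$, then $\Omega$ is congruent to
$Z_\tau$.
\end{proposition}

\begin{proof}
The profile travels from the axis to distance $\rho$ and back, so it crosses each
level $r\in(0,\rho)$ at least twice. Since $\dot x=\cosh r\sin\theta$ and
$\mu\geq0$, Proposition \ref{pointwise} and the area formula give, for
$R_1<R_2$,
\begin{align*}
\int_{\{R_1<r\leq R_2\}}x^{k-1}\cosh r\,F_\lambda\,ds
&\geq\int_{\{R_1<r\leq R_2\}}x^{k-1}\mu\,|\dot x|\,ds\\
&\geq2\int_{\sinh R_1}^{\sinh R_2}x^{k-1}\mu\,dx .
\end{align*}
By \eqref{diff}, $\mu=b_0$ where $\Kc\leq0$ and $\mu=b_1$ where $\Kc\geq0$. This
proves the monotonicity. Using $\Lc_0$ up to $\beta=\alpha_\tau$ and $\Lc_1$ from
there on, we obtain from \eqref{MA} that
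\begin{equation}\label{Phi}
M(\Omega)-\lambda A(\Omega)\geq2\omega_k\int_0^{\sinh\rho}x^{k-1}\mu\,dx .
\end{equation}
By \eqref{thetatau}, every step is an equality for $\Omega=Z_\tau$. Hence the
right-hand side of \eqref{Phi} is $\Phi(\tau)$.

Suppose that equality holds. As $\mu>0$ for $r<\rho$, almost every level is
crossed exactly twice. So $r$ increases to $\rho$, may stay there for a while,
and then decreases to $0$. Moreover $|\theta|=\theta_\tau$ almost everywhere on
$\{r<\rho\}$. By \eqref{theta}, the profile is that of $Z_\tau$ with a possibly
trivial arc of $\{r=\rho\}$ inserted. If the areas agree, this arc is trivial.
\end{proof}

To pass from the linear inequalities \eqref{linear} to \eqref{sharp} we need the
following identity.

\begin{proposition}\label{legendre}
There holds
\[
\Phi(\tau)=-\int_0^\tau\lambda'(\sigma)A(Z_\sigma)\,d\sigma .
\]
\end{proposition}

\begin{proof}
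Fix $t\in(0,1)$ and regard $\mu=\mu_\tau(t)$ as a function of $\tau\in(t,1)$. It
is locally Lipschitz. It tends to $0$ as $\tau\downarrow t$, since then
$\beta\to\pi/2$ and $b_1\to0$. By Proposition \ref{pointwise},
\[
\mu_\tau(t)=\min_{0<\theta\leq\pi/2}\frac{F_{\lambda(\tau)}(t,\theta)}{\sin\theta},
\]
and the minimum is attained at $\theta_\tau(t)$. Hence
$\partial_\tau\mu_\tau=-\lambda'(\tau)\,t/\sin\theta_\tau$ for almost every
$\tau$, so that
\[
\mu_\tau(t)=-\int_t^\tau\lambda'(\sigma)\frac{t}{\sin\theta_\sigma(t)}\,d\sigma .
\]
Insert this into the right-hand side of \eqref{Phi} and interchange the
integrals, which is allowed because the integrand has a sign. The result follows
from
\[
A(Z_\sigma)=2\omega_k\int_{\{t<\sigma\}}x^{k-1}\frac{t}{\sin\theta_\sigma(t)}\,dx .
\qedhere
\]
\end{proof}

\begin{remark}
Convexity entered this section only through the bound $|\theta|\leq\pi/2$. So
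\eqref{linear} also holds for every smooth domain of revolution whose sections
orthogonal to the axis are balls, with no condition on the curvature. The same is
then true of \eqref{sharp}.
\end{remark}

\section{The proofs of Theorems \ref{main}, \ref{main2} and \ref{main3}}
\label{proofs}

We begin with Theorem \ref{main}. For $A>0$ set
\[
G_A(\tau)=\Phi(\tau)+\lambda(\tau)A .
\]
By Proposition \ref{legendre},
\[
G_A'(\tau)=\lambda'(\tau)\big(A-A(Z_\tau)\big)
\]
except at the possible corner of $\lambda$. The area $A(Z_\tau)$ is continuous in
$\tau$ and tends to $0$ as $\tau\to0$. It tends to $+\infty$ as $\tau\to1$,
because $Z_\tau$ contains a disc of radius $\rho$. Therefore $G_A$ attains its
minimum on $(0,1)$. At any minimum point $A(Z_\tau)=A$, since otherwise $G_A$
would be strictly monotone nearby. At such a point $G_A(\tau)=M(Z_\tau)$.

On the other hand, \eqref{linear} says that a body of revolution of area $A$
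satisfies $M\geq G_A(\tau)$ for its own value of $\tau$. We conclude that
\begin{equation}\label{Mrev}
\Mrev(A)=\min_{0<\tau<1}G_A(\tau),
\end{equation}
and that this value is attained by a model body. This proves \eqref{sharp}. If
$\Omega$ attains it, then its parameter $\tau$ minimizes $G_A$. Thus
$A(Z_\tau)=A$, and $\Omega$ is congruent to $Z_\tau$ by Proposition \ref{mono}.

It remains to decide which models occur. For $n\geq5$ all of them are balls. For
$n=3,4$, the balls in the family have area at most $A_n$, while the other models
have area greater than $A_n$ by Proposition \ref{bigarea}. This settles
everything except the transition from zones to discs when $n=3$.

Let $\tau$ minimize $G_A$ and $\tau'$ minimize $G_{A'}$, where $A<A'$. Adding the
inequalities $G_A(\tau)\leq G_A(\tau')$ and $G_{A'}(\tau')\leq G_{A'}(\tau)$
gives $\lambda(\tau)\geq\lambda(\tau')$, that is, $\tau\leq\tau'$. So if a disc
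realizes $\Mrev(A)$, only discs realize $\Mrev(A')$. The zones have bounded area,
so discs do occur. Let $A_*$ be the infimum of the areas for which they do. For
$A<A_\times$ the disc is worse than the ball, whence $A_*\geq A_\times$. Theorem
\ref{main} is proved.

\medskip

The other two theorems rest on a surgery. Suppose that $Z_\tau$ is a zone, so
that $\lambda=k/\tau+\tau$. For $0<\delta\leq\alpha_\tau$ define
\begin{equation}\label{gain}
g(\tau,\delta)=\omega_k\int_{\{\beta\leq\delta\}}x^{k-1}(b_1-b_0)\,dx .
\end{equation}
By \eqref{diff}, $g(\tau,\delta)>0$.

\begin{proposition}\label{surgery}
Let $Z_\tau$ be a zone and let $\Omega_0$ be either $B_\tau$ or $Z_\tau$. Suppose
that the spherical part of $\partial\Omega_0$ contains pairwise disjoint closed
caps of angles $\delta_1,\dots,\delta_N\leq\alpha_\tau$, all lying strictly above
the equator. Then there is a body $\Omega$ with
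\[
A(\Omega)=A(\Omega_0),\qquad M(\Omega)=M(\Omega_0)-\sum_{i=1}^Ng(\tau,\delta_i).
\]
\end{proposition}

\begin{proof}
Consider first a single cap of angle $\delta$ on $B_\tau$, and apply \eqref{MA}
with the axis through the center of that cap. On $\{\beta<\delta\}$ the spherical
cap contributes $\omega_k\int x^{k-1}b_1\,dx$, and the flat face replacing it
contributes $\omega_k\int x^{k-1}b_0\,dx$. So the cut lowers $M-\lambda A$ by
$g(\tau,\delta)$. Area and total mean curvature are given by locally defined
measures. Hence cutting all the $N$ caps from $\Omega_0$ lowers $M-\lambda A$ by
$\sum_i g(\tau,\delta_i)$. It also lowers the area.

To restore the area, split the resulting body along its equatorial hyperplane.
Move the upper half along the axis, and fill the gap with the solid tube
$\{r\leq\rho\}$. The new set is the $\rho$-neighborhood of a segment with some
disjoint caps cut off, so it is convex. The tube joins both halves in a $C^1$
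manner, so no new edge appears. Its mean curvature is
$k\coth\rho+\tanh\rho=\lambda$. Thus the insertion leaves $M-\lambda A$
unchanged, and we choose its length so that the total area is $A(\Omega_0)$.
\end{proof}

Theorem \ref{main2} now follows. In the stated ranges, Theorem \ref{main} shows
that $\Mrev(A)$ is realized by a zone $Z_\tau$. The upper half of its spherical
band contains a closed cap of small angle $\delta$. Proposition \ref{surgery}
gives
\[
\Mc(A)\leq\Mrev(A)-g(\tau,\delta)<\Mrev(A).
\]

\medskip

We turn to Theorem \ref{main3}. Let $\tau_0=\sqrt{k/3}$. As $\tau\downarrow\tau_0$,
Proposition \ref{propJ} gives $\alpha_\tau^2\asymp\tau-\tau_0$, where $\asymp$
means that the ratio is bounded above and below by positive constants. For
$\beta\leq\alpha_\tau$ it also gives
$b_1-b_0\asymp\beta^3(\alpha_\tau^2-\beta^2)$, by \eqref{diff}. Therefore
\begin{equation}\label{gasymp}
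g(\tau,\alpha_\tau)\asymp\alpha_\tau^{k+5}.
\end{equation}

Let $Z_\tau$ realize $\Mrev(A)$. By Proposition \ref{bigarea}, $\tau\downarrow\tau_0$
as $A\downarrow A_n$. The area of a cap of angle $\alpha$ exceeds that of its base
by $O(\alpha^{k+3})$. So $A=A(B_\tau)-O(\alpha_\tau^{k+3})$, and hence
$A-A_n\asymp\tau-\tau_0$. By \eqref{slope} and the concavity of $\Mball$,
\[
\Mrev(A)=M(B_\tau)+\lambda\big(A-A(B_\tau)\big)-2g(\tau,\alpha_\tau)
\geq\Mball(A)-2g(\tau,\alpha_\tau).
\]
In view of \eqref{gasymp} and $k+5=n+3$, this is the first estimate in (1).

Now choose $\tau$ so that $A(B_\tau)=A$. Again $A-A_n\asymp\alpha_\tau^2$. An
open hemisphere of the $(k+1)$-dimensional sphere $\partial B_\tau$ contains at
least $c\,\alpha_\tau^{-(k+1)}$ disjoint closed caps of angle $\alpha_\tau$.
Proposition \ref{surgery} and \eqref{gasymp} then give
$\Mball(A)-\Mc(A)\geq c\,\alpha_\tau^4$, with a new constant $c>0$. This is the
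second estimate in (1).

Finally, let $n=4$. Since $\Phi\geq0$ and $\lambda>3$, \eqref{Mrev} yields
$3A<\Mrev(A)\leq\Mball(A)$. Also $\Mball(A)/A=3\coth\rho\to3$, so
$\Mrev(A)/A\to3$. If $A(B_\tau)=A\to+\infty$, then $\tau\to1$ and $\alpha_\tau$
tends to the root of $J=1/2$. That root lies in $(0,\pi/2)$, because
$1/3<1/2<\pi/2-1$. Hence $g(\tau,\alpha_\tau)$ has a positive limit.

The caps of angle $\alpha_\tau$ have intrinsic radius at most
${\rm artanh}(\sin\alpha_\tau)/\cos\alpha_\tau$, which stays bounded. So an open
hemisphere of $\partial B_\tau$ contains at least $cA$ disjoint ones. By
Proposition \ref{surgery}, $\Mc(A)\leq\Mball(A)-c'A$ for large $A$, with $c'>0$.
This gives the upper bound in (2). The lower bound is Proposition \ref{lower},
and the proof of Theorem \ref{main3} is complete.

\begin{remark}
A numerical evaluation of \eqref{Mrev}, not used above, gives $A_*\approx7.70$.
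\end{remark}

\appendix

\section{The areas of the model bodies}\label{areas}

The following estimate was used in Section \ref{proofs} to locate the balls among
the minimizers.

\begin{proposition}\label{bigarea}
If $n=3$ or $4$ and $\tau^2>k/3$, then $A(Z_\tau)>A_n$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha_\tau$ and $y=1-\cos\alpha\in(0,1]$. In all cases
$\tau^2\geq kJ(\alpha)$, so \eqref{Jlow} gives
\begin{equation}\label{taulow}
\tau^2>\frac{5k}{15-6y}.
\end{equation}

Let $n=4$. Since $\tau<1$, \eqref{taulow} implies $y<5/6$ and
\[
\sinh^2\rho=\frac{\tau^2}{1-\tau^2}>\frac{2}{1-6y/5}.
\]
On the removed caps $|\sin\theta|=\cos\beta\geq\cos\alpha$. So each flat face has
at least $\cos\alpha$ times the area of the cap it replaces. Therefore
\[
A(Z_\tau)\geq(1-y)\,2\pi^2\sinh^3\rho>\frac{1-y}{(1-6y/5)^{3/2}}\,A_4>A_4 .
\]

Let $n=3$. Adding the areas of the two faces and of the band, we get
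\begin{align*}
\frac{A(Z_\tau)}{4\pi}
&=\int_0^{\tau\sin\alpha}\frac{t\,dt}{(1-t^2)^{3/2}}
+\int_\alpha^{\pi/2}\frac{\tau^2\sin\beta\,d\beta}{(1-\tau^2\sin^2\beta)^{3/2}}\\
&=\frac{1+\frac{\tau^2}{1-\tau^2}\cos\alpha}{\sqrt{1-\tau^2\sin^2\alpha}}-1 .
\end{align*}
For fixed $\alpha$ this is strictly increasing in $\tau$. By \eqref{taulow}, it
suffices to show that it is at least $1/2$ when $\tau^2=5/(15-6y)$. Since
$\sin^2\alpha=y(2-y)$, this amounts to
\[
(15-11y)^2(15-6y)\geq9(5-3y)^2(15-16y+5y^2).
\]
The difference of the two sides is $15y(1-y)(90-101y+27y^2)$, which is
nonnegative on $[0,1]$.
\end{proof}

\section{A lower bound in dimension four}\label{four}

Here no symmetry is assumed. The next proposition improves the bound $M>2A$ of
\cite{GSo}. By the upper bound in Theorem \ref{main3} (2), its constant is within
three percent of the best possible one.

\begin{proposition}\label{lower}
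Every body in $\mathbb H^4$ satisfies $M\geq\left(3-\frac5{58}\right)A$.
\end{proposition}

\begin{proof}
By approximation we may assume that $\Sigma=\partial\Omega$ is smooth, with outer
unit normal $\nu$ and second fundamental form ${\rm II}\geq0$. Let $d$ be the
distance to an interior point of $\Omega$, and let $\phi\in[0,\pi/2)$ be the angle
between $\nu$ and the ambient gradient of $d$. Then $|\nabla d|=\sin\phi$ on
$\Sigma$. The ambient Hessian of $d$ is $\coth d$ times the metric on the
orthogonal complement of its gradient, so
\[
\Delta d=(2+\cos^2\phi)\coth d-H\cos\phi,\qquad
\nabla\cos\phi={\rm II}(\nabla d)-\coth d\,\cos\phi\,\nabla d .
\]
The quotient $\phi/\sin\phi$ is a smooth function of $\cos\phi$, with derivative
$-\chi/\sin^2\phi$, where $\chi=1-\phi\cot\phi\geq0$. Writing
$e=\nabla d/|\nabla d|$, we obtain
\[
{\rm div}\Big(\frac{\phi}{\sin\phi}\nabla d\Big)
=\Big(\cos\phi+\frac{2\phi}{\sin\phi}\Big)\coth d-H
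+\chi\,\big(H-{\rm II}(e,e)\big).
\]
The last term is nonnegative by convexity, and it is understood as zero where
$\phi=0$. Integration gives
\[
M\geq\int_\Sigma\Big(\cos\phi+\frac{2\phi}{\sin\phi}\Big)d\Sigma .
\]
Now use
\[
\cos\phi\geq1-\frac{\phi^2}2+\frac{\phi^4}{24}-\frac{\phi^6}{720},\qquad
\frac{\phi}{\sin\phi}\geq1+\frac{\phi^2}6+\frac{7\phi^4}{360}
+\frac{31\phi^6}{15120}.
\]
The integrand is then at least
$3-\frac16\phi^2+\frac{29}{360}\phi^4\geq3-\frac5{58}$.
\end{proof}

\end{document}
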